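\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the $17/48$ bound for snakes in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taylor proved that the hypercube $Q_d$ contains an induced path with at least $\frac{928503}{2621440}2^d+\frac{683}{5}$ edges, and hence at least $(17/48)2^d$, whenever $d\ge21$. His proof joins copies of twenty computer-found paths in $Q_{20}$. We obtain the full bound from the same finite data by one short doubling induction, which replaces the Gray-code calculations, the separate rule for roots, and the conflict graph with its colouring. The induction also gives a slightly stronger general bound for coils, without the four further paths that were previously needed.
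\end{abstract}

\section{The problem and previous work}

The vertices of the hypercube $Q_d$ are the binary words of length $d$, and two words are neighbours when they disagree in a single position. A \emph{snake} is an induced path in this graph and a \emph{coil} is an induced cycle. For instance, $000,100,110,111$ is a snake, but it cannot be continued to $101$, which neighbours $100$. Let $a(d)$ and $b(d)$ be the largest numbers of edges in a snake and in a coil of $Q_d$. We identify a path $P$ with its vertex set, so it has $|P|-1$ edges.

Evdokimov \cite{E69} showed that a coil can occupy a positive fraction of the cube. Further constructions are due to Wojciechowski \cite{W} and to Abbott and Katchalski \cite{AK88,AK91}, who reached the fraction $77/256$. Taylor \cite{T} raised it above $17/48$. He found twenty long paths in $Q_{20}$ by computer and joined copies of them by a layer construction of Evdokimov \cite[pp.~58--59]{E14}. To exclude chords, he writes the layers in Gray order and treats the two kinds of join separately. One kind follows a parity rule. For the other he builds a conflict graph, describes its edges by $2$-adic valuations, and uses that description to verify a five-colouring.

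We instead build the order of the layers and both kinds of join together, one dimension at a time. A vertex in one half of a cube has just one neighbour in the other half, so there is very little to check and the conflict graph is never needed.

Several ideas are inherited. The layers, roots and tips are Evdokimov's. Permuting labels on a reflected copy comes from Taylor's colouring \cite[Appendix~B]{T}, an approach he traces to Glagolev and Evdokimov; our pairs of free tips correspond to the complements of his boundary palettes. The trimmed ends and the average over ten labellings are also Taylor's. The only thing we assume from \cite{T} is the finite data in Section~\ref{sec:data}.

\section{The bounds}

\begin{theorem}[Taylor]\label{thm:main}
If $d\ge21$, then
\[
a(d)\ \ge\ \left\lceil\frac{928503}{2621440}\,2^d+\frac{683}{5}\right\rceil\ \ge\ \frac{17}{48}\,2^d .
\]
\end{theorem}

Section~\ref{sec:coils} shows that the same twenty paths give $b(d)\ge\frac{928503}{2621440}2^d$ for all $d\ge21$. For $d\ge24$, Taylor's coil bound is smaller by $2192/5$ and uses twenty-four paths.

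\section{The finite paths}\label{sec:data}

Taylor's data \cite[Section~4.1]{T} consist of seven distinct vertices of $Q_{20}$, called the \emph{roots} $r_0,r_1$ and the \emph{tips} $t_0,\dots,t_4$, and two snakes $I_r(t)$ and $O_r(t)$ with ends $r,t$ for each root $r$ and tip $t$. An $I$ path meets an $O$ path exactly in their common ends:
\begin{equation}\label{eq:meet}
I_r(t)\cap O_{r'}(t')=\{r,t\}\cap\{r',t'\}.
\end{equation}
Table~\ref{tab:sizes} lists their sizes. Theorem~\ref{thm:main} needs only the sum of all twenty sizes and the sum of the first row:
\[
T=7{,}428{,}024,\qquad S_0=1{,}485{,}884.
\]

\begin{table}[H]
\centering\small
\begin{tabular}{ccccc}
\toprule
$t$ & $|I_{r_0}(t)|$ & $|I_{r_1}(t)|$ & $|O_{r_0}(t)|$ & $|O_{r_1}(t)|$\\
\midrule
$t_0$ & 371,524 & 371,411 & 371,518 & 371,431\\
$t_1$ & 371,540 & 371,427 & 371,466 & 371,379\\
$t_2$ & 371,483 & 371,370 & 371,485 & 371,398\\
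$t_3$ & 371,429 & 371,316 & 371,447 & 371,360\\
$t_4$ & 371,396 & 371,283 & 371,224 & 371,137\\
\bottomrule
\end{tabular}
\caption{Numbers of vertices in Taylor's paths \cite[Table~3]{T}.}\label{tab:sizes}
\end{table}

\section{Extending the paths to higher dimensions}

Let $m=d-20\ge1$ and regard $Q_d$ as $Q_{20}\times Q_m$. Each $y\in Q_m$ indexes a \emph{layer} $Q_{20}\times\{y\}$.

\subsection{Joining the layers}

Take a Hamiltonian path of $Q_m$ and label its edges alternately with roots and tips, beginning and ending with a root. Say that a vertex \emph{carries} the labels of the path edges at that vertex. Thus each end carries only a root, and every other vertex carries one root and one tip. We call the labelled path a \emph{plan} if it obeys the following rule.
\begin{quote}
$(*)$\quad If two neighbours in $Q_m$ both carry the label $p$, then the edge between them is a path edge labelled $p$.
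\end{quote}

A plan selects a path $P_y$ for each layer. If $y$ carries $r$ and $t$, let $P_y$ be $I_r(t)$ or $O_r(t)$ according as $y$ has an even or odd number of ones. If $y$ is an end carrying $r$, choose $I_r(t_0)$ or $O_r(t_0)$ in the same way and remove the vertex $t_0$.

\begin{lemma}\label{lem:join}
For any plan, the union of the sets $P_y\times\{y\}$ is a snake in $Q_d$.
\end{lemma}

\begin{proof}
Each $P_y$ is an induced path, and the labels carried by $y$ are ends of it. The edges of the union that run between layers are the pairs $(v,y),(v,y')$ with $y,y'$ neighbours and $v\in P_y\cap P_{y'}$. Neighbours have opposite parity, so by \eqref{eq:meet} this intersection is the set of labels carried by both $y$ and $y'$. By $(*)$, it is $\{p\}$ when $yy'$ is a path edge labelled $p$, and is empty otherwise. Hence the paths are linked end to end in the order of the plan, with no other edges between them.
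\end{proof}

\subsection{Why a plan always exists}

Permuting the roots or the tips turns one plan into another. In particular, so does the \emph{shift}, which adds $1$ to every subscript, modulo $2$ for roots and modulo $5$ for tips. Call a tip \emph{free} at an end of a plan if no neighbour of that end in $Q_m$ carries it.

\begin{lemma}\label{lem:plan}
For each $m\ge1$ there is a plan on $Q_m$ with two tips free at one end and two other tips free at the other end.
\end{lemma}

\begin{proof}
For $m=1$, label the single edge $r_0$. All five tips are then free at both ends.

Now take such a plan on $Q_m$, with ends $x$ and $z$. After permuting the tips, we may assume that $t_1,t_3$ are free at $x$ and $t_4,t_0$ are free at $z$. Place the plan on the half $Q_m\times\{0\}$ of $Q_{m+1}$ and its shift on the half $Q_m\times\{1\}$. Rule $(*)$ holds in each half. It also holds between the halves: a vertex $y$ carries one root and at most one tip, and the shift changes both, so $(y,0)$ and $(y,1)$ have no label in common. The following tips are free within each half:
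\[
\begin{array}{c|cc}
 & \text{at }x & \text{at }z\\\hline
Q_m\times\{0\} & t_1,\ t_3 & t_4,\ t_0\\
Q_m\times\{1\} & t_2,\ t_4 & t_0,\ t_1
\end{array}
\]

Join $(z,0)$ to $(z,1)$ by an edge labelled $t_0$. This gives an alternately labelled Hamiltonian path from $(x,0)$ to $(x,1)$. Only the two joined vertices gain a label, and none of their other neighbours carries $t_0$, so $(*)$ still holds.

Each new end has one neighbour outside its own half. That neighbour is the other new end, which carries no tip. Since $t_0$ is the only label added, $t_1,t_3$ remain free at $(x,0)$ and $t_2,t_4$ remain free at $(x,1)$.
\end{proof}

For example, two steps of the induction produce this plan on $Q_3$, with each new coordinate written on the right:
\[
000\xrightarrow{r_0}100\xrightarrow{t_2}110\xrightarrow{r_1}010\xrightarrow{t_0}
011\xrightarrow{r_0}111\xrightarrow{t_3}101\xrightarrow{r_1}001 .
\]

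\subsection{Counting the edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a plan from Lemma~\ref{lem:plan} and shift it $0,1,\dots,9$ times. Lemma~\ref{lem:join} turns these ten plans into ten snakes, whose sizes we average.

A Hamiltonian path of $Q_m$ has one end of each parity, and $2^{m-1}-1$ interior vertices of each parity. Since $2$ and $5$ are coprime, an interior vertex carries each root--tip pair once over the ten plans. An even and an odd interior layer therefore contribute $T/10$ vertices together, on average. Each end carries each root five times, so the two trimmed end paths contribute $S_0/2-2$ vertices on average. Subtracting one to count edges, we find that some snake has length at least
\[
(2^{m-1}-1)\frac{T}{10}+\frac{S_0}{2}-3
=\frac{1857006}{5}\,2^{m}+\frac{683}{5}
=\frac{928503}{2621440}\,2^d+\frac{683}{5}.
\]
We may round up because $a(d)$ is an integer. The second inequality of the theorem follows from $48\cdot928503=44{,}568{,}144>44{,}564{,}480=17\cdot2621440$.
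\end{proof}

\subsection{Joining both ends to make coils}\label{sec:coils}

A different naming of the tips in the last doubling step lets us join the two halves at both ends.

\begin{corollary}
If $d\ge21$, then $b(d)\ge\frac{928503}{2621440}\,2^d>\frac{17}{48}\,2^d$.
\end{corollary}

\begin{proof}
The claimed bound equals $2^{m-1}T/10$. For $m=1$, put $I_{r_0}(t_0)$ and $O_{r_0}(t_0)$ in the two layers. By \eqref{eq:meet} they form a coil, of length $743{,}042>T/10$.

For $m\ge2$, take a plan on $Q_{m-1}$ from Lemma~\ref{lem:plan}, with ends $x,z$. Name the tips so that $t_0,t_1$ are free at $x$ and $t_2,t_3$ are free at $z$. Place this plan and its shift on the two halves of $Q_m$, where they satisfy $(*)$ as before. In both halves, $t_1$ is free at $x$ and $t_3$ is free at $z$. Join the copies of $x$ with label $t_1$ and the copies of $z$ with label $t_3$. These two labels differ, so the resulting Hamiltonian cycle still satisfies $(*)$.

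Every vertex now carries a root and a tip, so no path is trimmed, and the proof of Lemma~\ref{lem:join} gives a coil. Its mean length over the ten shifts is $2^{m-1}T/10$.
\end{proof}

\section{Verification and what remains}

This proof is computer-assisted at the same single point as Taylor's, namely the data of Section~\ref{sec:data}. One must check that twenty explicit vertex lists in $Q_{20}$ are induced paths with the stated ends and sizes, and that they satisfy \eqref{eq:meet}. Taylor provides the lists and a verifier at \url{https://github.com/tommyet/snakes}. We rely on his verification and have not repeated it, and we have not found a way to reach this constant without such data. The passage from these lists to all $d\ge21$ is proved in full above.

The true density remains unknown. Orland et al.\ \cite{O} give induced unions of paths with $(13/32)2^d$ edges for $d\ge5$, but these have $2^{d-5}$ components. In the other direction, Byrnes, Harley and Spinu \cite{BHS} prove
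\[
b(d)\le2^{d-1}\Bigl(1-\frac{1}{30\sqrt{3d}}+O(d^{-1})\Bigr).
\]

\end{document}
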